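\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sp}{\mathbb S}
\newcommand{\CC}{\mathcal C}
\newcommand{\ii}{\mathrm i}
\newcommand{\one}{\mathbf 1}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\vf}{\vec f\,}
\allowdisplaybreaks

\begin{document}

\title[Rough multilinear singular integrals]{Rough multilinear singular integrals on product spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{{\it Mathematics Subject Classification:} Primary 42B20. Secondary 42B15, 42B25}
\thanks{{\it Keywords and phrases:} Rough kernels, multi-parameter singular integrals, multilinear operators, maximal truncations}

\begin{abstract}
We prove $L^{p_1}\times\cdots\times L^{p_m}\to L^p$ bounds for $m$-linear, $d$-parameter homogeneous singular integrals and their maximal truncations, with no smoothness imposed on the angular part $\Omega$ of the kernel. The condition $\Omega\in L(\log L)^d$ suffices when $p\ge1$, and for $\Omega\in L^q$ we find the exact range of indices $1<p_i<\infty$. Examples show that the power $d$ and both ranges of indices are best possible.
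\end{abstract}

\maketitle

\section{Introduction}

Let $m\ge2$ and $\R^n=\R^{n_1}\times\cdots\times\R^{n_d}$. For $y=(y_1,\dots,y_m)\in(\R^n)^m$ we write $y_i=(y_i^1,\dots,y_i^d)$ and $y^a=(y_1^a,\dots,y_m^a)\in\R^{mn_a}$. A rough $m$-linear, $d$-parameter kernel is a function
$$
\mathcal K(y)=h(|y^1|,\dots,|y^d|)\,\frac{\Omega(y^1/|y^1|,\dots,y^d/|y^d|)}{|y^1|^{mn_1}\cdots|y^d|^{mn_d}},
$$
where $|h|\le1$, and $\Omega$ is integrable on $\Sigma=\Sp^{mn_1-1}\times\cdots\times\Sp^{mn_d-1}$ with
\begin{equation}\label{can}
\int_{\Sp^{mn_a-1}}\Omega(\theta)\,d\theta^a=0\quad\text{a.e.},\qquad a=1,\dots,d.
\end{equation}
The main case is $h=1$. For $0<\varepsilon_a<L_a<\infty$ we set
$$
T_{\varepsilon,L}(\vf)(x)=\int_{\{\varepsilon_a<|y^a|<L_a,\ 1\le a\le d\}}\mathcal K(y)\prod_{i=1}^mf_i(x-y_i)\,dy,
\qquad T^*(\vf)=\sup_{\varepsilon,L}|T_{\varepsilon,L}(\vf)|.
$$
The singular integral $T(\vf)$ is the limit of $T_{\varepsilon,L}(\vf)$ as all $\varepsilon_a\to0$ and all $L_a\to\infty$, independently of each other. Throughout the paper
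$$
1<p_1,\dots,p_m<\infty,\qquad 1/p=1/p_1+\cdots+1/p_m.
$$

Linear operators of this kind are well understood. With one parameter, Calder\'on and Zygmund \cite{CZ} proved $L^p$ bounds for $\Omega\in L\log L$. With two parameters, smooth kernels were treated by R.~Fefferman and Stein \cite{FS}, the case $\Omega\in L^q$ by Duoandikoetxea \cite{D}, and the optimal class $L(\log L)^2$ by Al-Salman, Al-Qassem and Pan \cite{AAP}.

The multilinear theory with one parameter is more recent. Grafakos, He and Honz\'\i k \cite{GHH1} obtained bilinear bounds in all dimensions, and these were extended in \cite{GHS}, \cite{GHHP1}, \cite{GHHP2}. Dosidis and Slav\'\i kov\'a \cite{DS} found the optimal open range of indices for $\Omega\in L^q$; see \cite{Park} for maximal truncations. Logarithmic classes were studied in \cite{DPS} and \cite{DX}, and Cen \cite{Cen} has recently proved maximal estimates for $\Omega\in L\log L$.

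When both $m\ge2$ and $d\ge2$, the basic theorem is that of Muscalu, Pipher, Tao and Thiele \cite{MPTT1}, \cite{MPTT2}, which applies to smooth $\Omega$. Later results require Sobolev regularity of the symbol \cite{CL}, or H\"older or Dini continuity of the kernel \cite{LMV}, \cite{AMV}. The Calder\'on commutators on the polydisc \cite{J}, \cite{Mu} correspond to particular discontinuous functions $\Omega$. This leaves the question whether size and cancellation alone make $T$ bounded. To our knowledge it has been open even for $m=d=2$ and bounded $\Omega$.

We answer this question for all $m$ and $d$, under optimal hypotheses. Our main results are the following two theorems. We denote by $\|\Omega\|_{L(\log L)^\alpha}$ the infimum of the $\lambda>0$ for which $\int_\Sigma|\Omega/\lambda|\log^\alpha(2+|\Omega/\lambda|)\,d\theta\le1$.

\begin{thm}\label{T1}
Suppose that $\Omega\in L(\log L)^d(\Sigma)$ satisfies \eqref{can} and that $p\ge1$. Then
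$$
\|T^*(\vf)\|_{L^p(\R^n)}\le C\|\Omega\|_{L(\log L)^d}\prod_{i=1}^m\|f_i\|_{L^{p_i}(\R^n)}.
$$
\end{thm}

\begin{thm}\label{T2}
Let $1<q<\infty$. Suppose that $\Omega\in L^q(\Sigma)$ satisfies \eqref{can} and that
\begin{equation}\label{range}
\sum_{i=1}^m\Big(\frac1{p_i}-\frac1{q'}\Big)_+<\frac1q.
\end{equation}
Then
$$
\|T^*(\vf)\|_{L^p(\R^n)}\le C\|\Omega\|_{L^q}\prod_{i=1}^m\|f_i\|_{L^{p_i}(\R^n)}.
$$
\end{thm}

In both cases $T(\vf)$ exists almost everywhere and in $L^p$ for all $f_i\in L^{p_i}$. For $m=2$, condition \eqref{range} says that $1/p+1/q<2$. Any given indices satisfy \eqref{range} when $q$ is large, so for bounded $\Omega$ we obtain the whole range $1/m<p<\infty$.

The next theorem shows that these results cannot be improved, even for $T$ in place of $T^*$.

\begin{thm}\label{T3}
Let $h=1$, and suppose that
\begin{equation}\label{nec}
\|T(\vf)\|_{L^p}\le C\|\Omega\|_X\prod_{i=1}^m\|f_i\|_{L^{p_i}}
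\end{equation}
for all bounded $\Omega$ satisfying \eqref{can} and all $f_i\in C_c^\infty(\R^n)$.
\begin{enumerate}
\item[(a)] If $X=L^q$ with $1<q<\infty$, then \eqref{range} holds.
\item[(b)] If $X=L(\log L)^\alpha$ with $\alpha\ge0$, then $p\ge1$ and $\alpha\ge d$.
\end{enumerate}
\end{thm}

Our starting point is the method by which Grafakos, He and Honz\'\i k \cite{GHH2} proved their bilinear H\"ormander theorem; see also \cite{GHH1}. They expand the symbol in a basis of tensor products, sort the coefficients by size, and split each level set into heavy and light columns. We use this splitting to obtain a \emph{local} estimate for kernels with values in a Hilbert space (Lemma \ref{main}). Locality allows a gain that comes from one parameter to survive the summation over the scales in all the others (Lemma \ref{sum}). The Hilbert space takes care of the sharp truncations. To reach the exact power $d$ in Theorem \ref{T1}, we absorb the translations along a sparse set of scales into a single bounded linear operator acting on each input.

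\section{Preliminaries}

Constants may depend on $m$, the dimensions and the Lebesgue indices. A \emph{rectangle} is a product of $d$ cubes, one in each $\R^{n_a}$. A \emph{box} is a product of bounded intervals of real numbers or of integers. For $t\in\R^d$ we put $2^tx=(2^{t_1}x^1,\dots,2^{t_d}x^d)$, and likewise on $(\R^n)^m$. For $k\in\Z^d$ and $A\subset\{1,\dots,d\}$ we write $|k|=\sum_a|k_a|$ and $k_A=(k_a)_{a\in A}$. The operator with symbol $\mathfrak m$ is
$$
\vf\mapsto\int_{\R^{mn}}\mathfrak m(\xi)\prod_{i}\wh f_i(\xi_i)\,e^{2\pi\ii x\cdot\zeta}\,d\xi,\qquad\zeta=\xi_1+\cdots+\xi_m,
$$
and $\zeta$ keeps this meaning below.

Let $\langle g\rangle_{r,R}=(|R|^{-1}\int_R|g|^r)^{1/r}$. Let $M_rg(x)$ be the supremum of $\langle g\rangle_{r,R}$ over the rectangles containing $x$, and put $M=M_1$. For each $a$ fix an even function $0\le\chi^a\in C_c^\infty(\R^{n_a})$ with integral one, supported in $\{|x|\le1/20\}$, and let $\psi^a$ be its Laplacian. Then $\int\psi^a=0$, and $\wh{\psi^a}$ has no zeros in the annulus $1/4\le|\cdot|\le4$. Let $\chi_k^a$ and $\psi^a_k$ be the $L^1$ normalized dilates at scale $2^k$. We denote by $\Psi^A_k$ the convolution with $\psi^a_{k_a}$ in each of the variables $x^a$, $a\in A$.

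The following standard facts are obtained by applying the one-parameter results of \cite{GR}, \cite{G1} in one variable at a time.
\begin{enumerate}
\item[(F1)] If $1\le r<\min(2,s)$ and $s<\infty$, then $M_r$ is bounded on $L^s(\ell^2)$.
\item[(F2)] Suppose that for each $a\in A$ the sums $\sum_k\pm\rho^a_k$ satisfy Mihlin's condition on $\R^{n_a}$, uniformly in the signs. Then the square function formed with the multipliers $\prod_{a\in A}\rho^a_{k_a}$, $k\in\Z^A$, is bounded on $L^s(\R^n)$ for $1<s<\infty$.
\item[(F3)] If $w$ is a weight with $Mw\le C_0w$ a.e., then $M$ is bounded on $L^2(w)$ and $\|\sum_{k\in\Z^A}\Psi_k^AG_k\|_{L^2(w)}^2\le C\sum_k\|G_k\|_{L^2(w)}^2$. The bounds depend on $w$ only through $C_0$.
\end{enumerate}
We also use the multilinear Riesz--Thorin theorem, which remains valid for target exponents below one \cite[Section 7.2]{G2}.

From now on $\mathcal H$ is a finite-dimensional Hilbert space, and no constant depends on it. We first record an inequality of Cotlar type.

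\begin{lm}\label{cot}
Let $w$ be as in {\rm(F3)}. For any finite family of $\mathcal H$-valued functions $G_k$, $k\in\Z^A$, we have
$$
\Big\|\sup_J\Big|\sum_{k\in J}\Psi^A_kG_k\Big|\Big\|_{L^2(w)}^2\le C\sum_k\|G_k\|_{L^2(w)}^2,
$$
where $J$ ranges over the boxes in $\Z^A$.
\end{lm}

\begin{proof}
By inclusion and exclusion we may replace the boxes by the sets $\{k:k_a\ge\kappa_a,\ a\in A\}$. In one variable write $\one_{k\ge\kappa}\psi_k=\chi_\kappa*\psi_k+E_{k,\kappa}$. Since $\int\chi=1$ and $\int\psi=0$, the function $|E_{k,\kappa}|$ is at most $C2^{-|k-\kappa|}$ times the $L^1$ normalized indicator of a ball centered at the origin. Multiplying these identities over $a\in A$, we bound the supremum a.e.\ by
$$
C\sum_{A'\subset A}\ \sup_{k_{A\setminus A'}}M\Big(\sum_{k_{A'}}\Psi^{A'}_kG_k\Big).
$$
Replace the last supremum by an $\ell^2$ norm and apply (F3).
\end{proof}

We also need a familiar estimate from \cite{DR}, \cite{D} for the function
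$$
\sigma(\xi)=(\log2)^d\int_\Sigma\Omega(\theta)e^{-2\pi\ii\theta\cdot\xi}\,d\theta .
$$

\begin{lm}\label{dec}
If $|\Omega|\le1$ and \eqref{can} holds, then for every $a$
$$
\int_{[0,1)^d}|\sigma(2^\tau\xi)|^2\,d\tau\le C\min(|\xi^a|,|\xi^a|^{-1})^{1/4}.
$$
\end{lm}

\begin{proof}
By \eqref{can} we have $|\sigma(\xi)|\le C|\xi^a|$, which suffices if $|\xi^a|\le1$. Otherwise expand the square as an integral over $(\theta,\vartheta)\in\Sigma\times\Sigma$ and integrate in $\tau_a$ first. This produces the factor $C|\xi^a\cdot(\theta^a-\vartheta^a)|^{-1/4}$. A slab of width $\lambda$ meets $\Sp^{mn_a-1}$ in a set of measure at most $C\lambda^{1/2}$, because $mn_a\ge2$. Hence this factor has integral at most $C|\xi^a|^{-1/4}$.
\end{proof}

\section{The main lemmas}

We begin with the column splitting of \cite{GHH2}, in the form in which we use it. An $m$-linear splitting appears in \cite{GHHP1}, and lattice inequalities of this type are also proved in \cite{KMT}.

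\begin{lm}\label{col}
Let $m\ge1$, let $E\subset(\Z^n)^m$ have $N$ elements, and let $b_0,\dots,b_m$ be nonnegative sequences in the unit ball of $\ell^2(\Z^n)$. Then
$$
\sum_{\nu\in E}b_0(\nu_1+\cdots+\nu_m)\,b_1(\nu_1)\cdots b_m(\nu_m)\le mN^{\frac{m-1}{2m}}.
$$
\end{lm}

\begin{proof}
For $m=1$ this is the Cauchy--Schwarz inequality. Let $m\ge2$ and $\Lambda=N^{(m-1)/m}$. A column is the set of $\nu\in E$ with a given first entry $\nu_1$. Call it heavy if its cardinality $N(\nu_1)$ is at least $\Lambda$, and light otherwise.

The map $\nu\mapsto(\nu_1+\cdots+\nu_m,\nu_2,\dots,\nu_m)$ is injective. By the Cauchy--Schwarz inequality the light columns therefore contribute at most
$$
\Big(\sum_{\text{light}}N(\nu_1)b_1(\nu_1)^2\Big)^{1/2}\le\Lambda^{1/2}.
$$
In each heavy column we apply the case $m-1$, with a translate of $b_0$. These columns contribute at most
$$
(m-1)\Big(\sum_{\text{heavy}}N(\nu_1)^{1-\frac1{m-1}}\Big)^{1/2}\le(m-1)\big(N\Lambda^{-\frac1{m-1}}\big)^{1/2}=(m-1)\Lambda^{1/2}.\qedhere
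$$
\end{proof}

The tensor basis in the next proof consists of exponentials on a cube. Local Fourier series were used for one-parameter bilinear rough integrals in \cite{BS}.

\begin{lm}\label{main}
Let $r>1$ and $2\le u<\infty$. There is $\delta>0$ with the following property. If $K:\R^{mn}\to\mathcal H$ satisfies $|K(y)|\le(1+|y|)^{-5mn}$ and $|\wh K|\le\eta$, then the operator $B_K$ with symbol $\wh K$ satisfies
$$
\|B_K(\vec g\,)\|_{L^u(Q)}\le C\eta^\delta\prod_{i=1}^m\inf_QM_rg_i
$$
for every unit cube $Q\subset\R^n$.
\end{lm}

\begin{proof}
Suppose first that $|K|\le1$, $|\wh K|\le\eta$, and $K$ is supported in $z+[-1,1]^{mn}$. On $Q$, the function $B_K(\vec g\,)$ depends only on the values of $g_i$ in $Q_i=3Q-z_i$. We may thus replace $g_i$ by the $4\Z^n$-periodic extension of $g_i\one_{Q_i}$. If $c_i$ are its Fourier coefficients, then
$$
B_K(\vec g\,)(x)=\sum_{\nu\in(\Z^n)^m}\wh K(\nu/4)\,c_1(\nu_1)\cdots c_m(\nu_m)\,e^{2\pi\ii x\cdot(\nu_1+\cdots+\nu_m)/4}.
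$$
By Parseval's identity $\sum_\nu|\wh K(\nu/4)|^2\le C$. So for $\tau=0,1,\dots$ the level set
$$
E_\tau=\{\nu:\ 2^{-\tau-1}\eta<|\wh K(\nu/4)|\le2^{-\tau}\eta\}
$$
has at most $C(2^{-\tau}\eta)^{-2}$ elements. Parseval's identity, duality in $\ell^2$ and Lemma \ref{col} give
$$
\|B_K(\vec g\,)\|_{L^2(Q)}\le C\sum_{\tau\ge0}(2^{-\tau}\eta)^{1-\frac{m-1}m}\prod_i\|c_i\|_{\ell^2}\le C\eta^{1/m}\prod_i\|g_i\|_{L^2(Q_i)}.
$$
We also have $\|B_K(\vec g\,)\|_{L^\infty(Q)}\le\prod_i\|g_i\|_{L^1(Q_i)}$. Interpolating close to this second estimate and using H\"older's inequality, we find $\delta\in(0,1/2]$ such that
\begin{equation}\label{loc}
\|B_K(\vec g\,)\|_{L^u(Q)}\le C\eta^\delta\prod_i\|g_i\|_{L^r(Q_i)}.
\end{equation}

In general write $K=\sum_{z\in\Z^{mn}}K_z$, using a partition of unity formed by the translates of a smooth function supported in $[-1,1]^{mn}$. Then $|K_z|\le C(1+|z|)^{-5mn}$ and $|\wh{K_z}|\le C\eta$. Moreover $\|g_i\|_{L^r(3Q-z_i)}\le C(1+|z|)^n\inf_QM_rg_i$. After normalization, \eqref{loc} bounds the contribution of $K_z$ by
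$$
C\eta^\delta(1+|z|)^{mn-5mn(1-\delta)}\prod_i\inf_QM_rg_i,
$$
which is summable in $z$.
\end{proof}

The second main lemma adds up local estimates over all scales. Its proof uses a stopping time argument in the manner of \cite{CF}, \cite{MPTT2}, and the iteration of Rubio de Francia.

\begin{lm}\label{sum}
Let the sets $D_1,\dots,D_m$ have union $\{1,\dots,d\}$, let $A$ be the set of indices lying in exactly one of them, and let $u=2p+2$. For each $k\in\Z^d$ let $\mathcal R_k$ be a grid of congruent rectangles whose $a$-th side length is at least $2^{k_a}$ for all $a$. Let $G_k$ be $\mathcal H$-valued functions, all but finitely many zero, such that
$$
\langle G_k\rangle_{u,R}\le\prod_{i=1}^m\inf_RH_{i,k},\qquad R\in\mathcal R_k,
$$
where $H_{i,k}\ge0$ depends on $k$ only through $k_{D_i}$. Then, with $J$ ranging over the boxes in $\Z^d$,
$$
\Big\|\sup_J\Big|\sum_{k\in J}\Psi^A_kG_k\Big|\Big\|_{L^p}\le C\prod_{i=1}^m\Big\|\Big(\sum_{k_{D_i}}H_{i,k}^2\Big)^{1/2}\Big\|_{L^{p_i}}.
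$$
\end{lm}

\begin{proof}
We may assume that the right hand side is finite. Let $B$ be the complement of $A$, and put $\lambda_{k,R}=\langle G_k\rangle_{u,R}$. For a collection $\CC$ of pairs $(k,R)$ with $R\in\mathcal R_k$ and $\lambda_{k,R}>0$, define
\begin{align*}
U_\CC&=\sum_{k_B}\sup_{J\subset\Z^A}\Big|\sum_{k_A\in J}\ \sum_{R:\,(k,R)\in\CC}\Psi^A_k(\one_RG_k)\Big|,\\
W_\CC&=\sum_{k_B}\Big(\sum_{k_A}\ \sum_{R:\,(k,R)\in\CC}\lambda_{k,R}^2\one_R\Big)^{1/2}.
\end{align*}
Each index in $B$ lies in at least two of the sets $D_i$. Summing in one $k_a$ at a time, and using the Cauchy--Schwarz inequality and $\ell^2\subset\ell^\infty$ for $a\in B$, we get
$$
W_\CC\le\prod_i\Big(\sum_{k_{D_i}}H_{i,k}^2\Big)^{1/2}.
$$
By H\"older's inequality it is therefore enough to prove
\begin{equation}\label{UW}
\|U_\CC\|_{L^p}\le C\|W_\CC\|_{L^p}.
\end{equation}

Let $s=(u/2)'=1+1/p$, and let $w$ be a weight with $M_sw\le C_0w$ a.e. We say that $\CC$ has property $P(t,\gamma)$ if
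$$
\|U_\CC\|_{L^t(w)}\le C\|\one_EW_\CC\|_{L^t(w)}
$$
for every set $E$ such that $|R\cap E|\ge\gamma|R|$ for all $(k,R)\in\CC$.

We claim that if all subcollections of $\CC$ have $P(t_0,\gamma/2)$ with a common constant, then $\CC$ has $P(t,\gamma)$ for $0<t\le\min(1,t_0)$. Indeed, given $E$, put $O_\mu=\{x\in E:W_\CC(x)>2^\mu\}$ for $\mu\in\Z$. The collections
$$
\CC_\mu=\big\{(k,R)\in\CC:\ |R\cap O_\mu|>\tfrac\gamma2|R|\ge|R\cap O_{\mu+1}|\big\}
$$
partition $\CC$. Since $\Psi^A_k(\one_RG_k)$ is supported in $3R$, both $U_{\CC_\mu}$ and $W_{\CC_\mu}$ vanish outside $\wt O_\mu=\{M\one_{O_\mu}>3^{-n}\gamma/2\}$. By (F3), $w(\wt O_\mu)\le Cw(O_\mu)$. The set $E\setminus O_{\mu+1}$ fills at least a proportion $\gamma/2$ of each rectangle of $\CC_\mu$, and $W_{\CC_\mu}\le2^{\mu+1}$ on it. H\"older's inequality and $P(t_0,\gamma/2)$ now yield
$$
\|U_{\CC_\mu}\|_{L^t(w)}^t\le w(\wt O_\mu)^{1-t/t_0}\|U_{\CC_\mu}\|_{L^{t_0}(w)}^t\le C2^{\mu t}w(O_\mu).
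$$
As $U_\CC\le\sum_\mu U_{\CC_\mu}$ and $t\le1$, summation in $\mu$ proves the claim.

If all pairs in $\CC$ have the same $k_B$, then $\CC$ has $P(2,1/4)$. In fact, by Lemma \ref{cot},
\begin{align*}
\|U_\CC\|_{L^2(w)}^2&\le C\sum_{(k,R)\in\CC}\int_R|G_k|^2w\le C\sum_{(k,R)\in\CC}\lambda_{k,R}^2|R|\langle w\rangle_{s,R}\\
&\le C\sum_{(k,R)\in\CC}\lambda_{k,R}^2\,w(R\cap E)=C\|\one_EW_\CC\|_{L^2(w)}^2 .
\end{align*}
By the claim such collections have $P(1,1/2)$. Summing in $k_B$, we see that every collection has $P(1,1/2)$.

If $p\le1$, we take $w=1$ and apply the claim once more. This gives $P(p,1)$, and hence \eqref{UW}. If $p>1$, then $s<p'$. Given $g\ge0$ with $\|g\|_{L^{p'}}=1$, put
$$
w=\Big(\sum_{\mu\ge0}\big(2\|M\|_{L^{p'/s}\to L^{p'/s}}\big)^{-\mu}M^\mu(g^s)\Big)^{1/s},
$$
where $M^\mu$ is the $\mu$-th iterate of $M$. Then $g\le w$, $\|w\|_{L^{p'}}\le2$ and $M_sw\le C_0w$. Thus $\int U_\CC\, g\le C\int W_\CC\, w\le C\|W_\CC\|_{L^p}$, and \eqref{UW} follows.
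\end{proof}

\section{The proof of Theorems \ref{T1} and \ref{T2}}

Until the last step the $f_i$ are Schwartz functions. By monotone convergence we may assume that $h$ has compact support in $(0,\infty)^d$. In polar coordinates with $|y^a|=2^{t_a}$, the truncations become the operators $T_V$ with symbols
$$
\int_Vh(2^t)\sigma(2^t\xi)\,dt,
$$
where $V$ is a box in $\R^d$ and $h(2^t)=h(2^{t_1},\dots,2^{t_d})$.

We decompose these symbols as in \cite{DR}, but with cutoffs that are tensor products. On each $\R^{n_a}$ let $0\le\phi\le1$ be smooth, equal to one for $|\cdot|\le1$ and zero for $|\cdot|\ge2$. Put $\phi_\alpha=\phi(2^{-\alpha}\cdot)$ and $\Phi_\alpha(\xi^a)=\prod_i\phi_\alpha(\xi_i^a)$. For $j\in\Z^d$ let $T_V^j$ have the symbol
\begin{equation}\label{Tj}
\int_Vh(2^t)\sigma(2^t\xi)\prod_{a=1}^d(\Phi_{j_a}-\Phi_{j_a-1})(2^{\lfloor t_a\rfloor}\xi^a)\,dt.
\end{equation}
Let $S_V^N=\sum_{j\in(-N,N]^d}T^j_V$. Its symbol is \eqref{Tj} with $\Phi_N-\Phi_{-N}$ in every factor. We have $S^0_V=0$, and $S^N_V(\vf)\to T_V(\vf)$ pointwise as $N\to\infty$, by dominated convergence.

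Fix an integer $c$ with $2^c\ge8m$. For $\alpha<\beta$,
$$
(\Phi_\beta-\Phi_\alpha)(\xi^a)=\sum_{i_0=1}^m(\phi_\beta-\phi_\alpha)(\xi^a_{i_0})\prod_{i<i_0}\phi_\alpha(\xi_i^a)\prod_{i>i_0}\phi_\beta(\xi_i^a).
$$
In each factor with $i\ne i_0$ we add and subtract $\phi_{\alpha-c}$. This expresses $\Phi_\beta-\Phi_\alpha$ as a sum of $m2^{m-1}$ products
\begin{equation}\label{type}
\prod_{i=1}^m\rho_i^a(\xi_i^a).
\end{equation}
Each $\rho_i^a$ is either the \emph{low} factor $\phi_{\alpha-c}$, or one of the \emph{high} factors $\phi_\beta-\phi_\alpha$, $\phi_\beta-\phi_{\alpha-c}$, $\phi_\alpha-\phi_{\alpha-c}$. The factor $\phi_\beta-\phi_\alpha$ always occurs.

A \emph{type} is a choice of one product \eqref{type} for every $a$. Given a type, let $D_i$ be the set of $a$ for which $\rho_i^a$ is high. These sets cover $\{1,\dots,d\}$, and we define $A$ as in Lemma \ref{sum}.

\vspace{4pt}
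\noindent{\em (i) Bounded kernels}

\begin{prop}\label{PB}
If $|\Omega|\le1$ and \eqref{can} holds, then for some $\delta>0$ and all $j\in\Z^d$
$$
\big\|\sup_V|T_V^j(\vf)|\big\|_{L^p}\le C2^{-\delta|j|}\prod_i\|f_i\|_{L^{p_i}}.
$$
\end{prop}

\begin{proof}
For $l\in\{0,1,\dots\}^d$ let $\mathcal I_l$ be the partition of $[0,1)^d$ into dyadic boxes with sides $2^{-l_a}$. Up to a null set, a bounded interval is the disjoint union of a possibly empty interval with integer endpoints and at most two dyadic intervals of each length $1/2,1/4,\dots$. Hence $V$ is a disjoint union of sets $J+I$, where $J$ is a box in $\Z^d$ and $I\in\mathcal I_l$, with at most $2^d$ such sets for each $l$. As in the Rademacher--Menshov argument, it follows that
\begin{equation}\label{chain}
\sup_V|T^j_V(\vf)|\le2^d\sum_l\sup_J\Big|\sum_{k\in J}\big(T^j_{k+I}(\vf)\big)_{I\in\mathcal I_l}\Big|,
\end{equation}
where the norm on the right is that of $\mathcal H=\ell^2(\mathcal I_l)$.

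Fix $l$ and a type for $(\alpha,\beta)=(-1,0)$, and put $\Theta(\xi)=\prod_{a,i}\rho_i^a(\xi_i^a)$. The corresponding part $F_k$ of the $k$-th vector in \eqref{chain} has the symbol $\mathfrak m_k(2^k\xi)\Theta(2^{k-j}\xi)$, where
$$
\mathfrak m_k(\xi)=\Big(\int_Ih(2^{k+\tau})\sigma(2^\tau\xi)\,d\tau\Big)_{I\in\mathcal I_l}.
$$
On the support of $\Theta$ we have $|\xi^a|\approx1$ for all $a$, and $1/4\le|\zeta^a|\le4$ for $a\in A$. Therefore $\wt\Theta(\xi)=\Theta(\xi)/\prod_{a\in A}\wh{\psi^a}(\zeta^a)$ belongs to $C_c^\infty$. We can write $F_k=\Psi^A_{k-j}G_k$, where $G_k$ has the symbol
$$
\mathfrak m_k(2^k\xi)\wt\Theta(2^{k-j}\xi)=\wh K(2^{k+j^-}\xi),\qquad\wh K(\xi)=\mathfrak m_k(2^{-j^-}\xi)\,\wt\Theta(2^{-j^+}\xi).
$$
Here $j_a^\pm=\max(\pm j_a,0)$.

We check that a fixed multiple of $K$ satisfies the hypotheses of Lemma \ref{main}. The components of the inverse Fourier transform of $\mathfrak m_k$ are bounded by one and are carried by disjoint subsets of $\{1\le|y^a|\le2,\ 1\le a\le d\}$. So $|K|$ is at most a constant times the product over $a$ of the convolutions, on $\R^{mn_a}$, of
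$$
2^{j_a^-mn_a}\one_{\{|y^a|\le2^{1-j_a^-}\}}\quad\text{with}\quad2^{j_a^+mn_a}(1+2^{j_a^+}|y^a|)^{-5mn}.
$$
For each $a$ one of $j_a^+,j_a^-$ is zero, and consequently $|K(y)|\le C(1+|y|)^{-5mn}$. By the Cauchy--Schwarz inequality,
$$
|\mathfrak m_k(\xi)|^2\le2^{-|l|}\int_{[0,1)^d}|\sigma(2^\tau\xi)|^2\,d\tau.
$$
Applying Lemma \ref{dec} with an index $a$ for which $|j_a|$ is largest, we get $|\wh K|^2\le C2^{-|l|-|j|/(4d)}$.

Fix a smooth function $\rho$, compactly supported away from the origin, with $\rho=1$ on the supports of the high factors. The function $G_k$ is unchanged if $f_i$ is replaced by $g_{i,k}$, where
$$
\wh{g_{i,k}}(\xi_i)=\wh f_i(\xi_i)\prod_{a\in D_i}\rho(2^{k_a-j_a}\xi_i^a).
$$
Choose $1<r<\min(2,p_1,\dots,p_m)$ and $u=2p+2$. After a dilation, Lemma \ref{main} gives $\delta>0$ such that
$$
\langle G_k\rangle_{u,R}\le C2^{-\delta(|j|+|l|)}\prod_i\inf_RM_rg_{i,k}
$$
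for all rectangles $R$ with side lengths $2^{k_a+j_a^-}$. These lengths are at least $2^{k_a-j_a}$, so Lemma \ref{sum} applies with $k-j$ as the index. Together with (F1) and (F2) it yields
$$
\Big\|\sup_J\Big|\sum_{k\in J}F_k\Big|\Big\|_{L^p}\le C2^{-\delta(|j|+|l|)}\prod_i\|f_i\|_{L^{p_i}}.
$$
We sum over the types and over $l$, using the subadditivity of $\|\cdot\|_{L^p}^{\min(1,p)}$.
\end{proof}

\vspace{4pt}
\noindent{\em (ii) Integrable kernels}

\vspace{4pt}
Here we use widely spaced scales, a device familiar from the linear theory \cite{AP}, \cite{AAP}. No cancellation is needed in this step.

\begin{prop}\label{PA}
If $\Omega\in L^1(\Sigma)$, $p\ge1$ and $N\ge1$, then
$$
\big\|\sup_V|S_V^N(\vf)|\big\|_{L^p}\le CN^d\|\Omega\|_{L^1}\prod_i\|f_i\|_{L^{p_i}}.
$$
\end{prop}

\begin{proof}
In the symbol of $S^N_V$ write $t=k+\tau$ with $k\in\Z^d$ and $\tau\in[0,1)^d$, and insert the definition of $\sigma$. By Minkowski's inequality we may fix $\tau$ and $\theta$. Put $y=2^\tau\theta$ and $h_k=h(2^{k+\tau})$, so that $|y_i^a|\le2$ and $|h_k|\le1$. We also fix a type for $(\alpha,\beta)=(-N,N)$, and restrict each $k_a$ to a residue class $Z_a$ modulo $2N+c+4$. There are at most $CN^d$ choices of a type and classes. It thus suffices to show, with $Z=\prod_aZ_a$ and $C$ independent of $N$, that
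\begin{equation}\label{goal}
\Big\|\sup_J\Big|\sum_{k\in J\cap Z}h_kP_k(\vf)\Big|\Big\|_{L^p}\le C\prod_i\|f_i\|_{L^{p_i}},
\end{equation}
where $P_k$ has the symbol $\prod_{a,i}v^a_{i,k_a}(\xi_i^a)$ and
$$
v^a_{i,k}(\xi)=\rho_i^a(2^k\xi)\,e^{-2\pi\ii2^ky_i^a\cdot\xi},\qquad\xi\in\R^{n_a},\ k\in\Z.
$$

We first remove the translations from the high factors. Let $a\in D_i$. Then $v^a_{i,k}$ is supported in $\{2^{-k-N-c}\le|\xi|\le2^{-k+N+1}\}$. The function
$$
\Gamma_k=\phi_{-k+N+1}-\phi_{-k-N-c-1}
$$
equals one on this set, and the $\Gamma_k$ with $k\in Z_a$ have disjoint supports. Hence $v_i^a=\sum_{k\in Z_a}v^a_{i,k}$ is bounded by one, and
\begin{equation}\label{vk}
v^a_{i,k}=\Gamma_kv_i^a,\qquad k\in Z_a.
\end{equation}
The kernel $\kappa_k$ of $v^a_{i,k}$ is the difference of two $L^1$ normalized dilates of a fixed Schwartz function. Both are centered at $2^ky_i^a$, and their widths lie between $2^{k-N}$ and $2^{k+N+c}$. So $\|\kappa_k\|_{L^1}\le C$, $\|\nabla\kappa_k\|_{L^1}\le C2^{N-k}$ and $\int|x||\kappa_k(x)|\,dx\le C2^{N+k}$. For $z\neq0$ it follows that
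$$
\sum_{k\in Z_a}\int_{|x|>2|z|}|\kappa_k(x-z)-\kappa_k(x)|\,dx\le C\sum_{k\in Z_a}\min\Big(1,\,2^{N-k}|z|,\,\frac{2^{N+k}}{|z|}\Big)\le C,
$$
because at most one $k\in Z_a$ is within distance $N$ of $\log_2|z|$. This is H\"ormander's condition, so $v_i^a$ is an $L^{p_i}$ multiplier with norm bounded independently of $N$ and $y$. Let $\wt f_i$ be the result of applying the multiplier $\prod_{a\in D_i}v_i^a$ to $f_i$. Then
\begin{equation}\label{ft}
\|\wt f_i\|_{L^{p_i}}\le C\|f_i\|_{L^{p_i}}.
\end{equation}

Next we return to dyadic frequencies in the parameters $a\in A$. If $a\in A\cap D_i$, then $\rho_i^a=\phi_N-\phi_{-N}$. With $\Delta_\mu=\phi_{-\mu}-\phi_{-\mu-1}$, the reasoning that led to \eqref{vk} also gives
\begin{equation}\label{vmu}
v^a_{i,k}=\sum_{\mu=k-N-1}^{k+N}\Delta_\mu v_i^a,\qquad k\in Z_a.
\end{equation}
Say that $\mu\in\Z^d$ belongs to $k\in Z$ if $k_a-N-1\le\mu_a\le k_a+N$ for $a\in A$, and $\mu_a=k_a-N$ for $a\notin A$. Then $\mu_a$ determines $k_a$, and does so monotonically. For such $\mu$ let $g_{i,\mu}$ be the result of applying the multiplier
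$$
\prod_{a\in D_i\cap A}\Delta_{\mu_a}\prod_{a\in D_i\setminus A}\Gamma_{k_a}
$$
to $\wt f_i$. It depends only on $\mu_{D_i}$. Let $L_{i,\mu}$ be the linear operator with multiplier $\prod_{a\notin D_i}v^a_{i,k_a}$, and put
$$
F_\mu=h_k\prod_{i=1}^mL_{i,\mu}g_{i,\mu}.
$$
For the remaining values of $\mu$ and $\mu_{D_i}$ we set $F_\mu=0$ and $g_{i,\mu}=0$. By \eqref{vk} and \eqref{vmu}, each sum in \eqref{goal} equals $\sum_{\mu\in J'}F_\mu$ for some box $J'$.

In each variable $x^a$ with $a\notin D_i$, the kernel of $L_{i,\mu}$ is a bump of width $2^{k_a+N+c}$ translated by at most $2^{k_a+1}$. Thus $|L_{i,\mu}g|\le CMg$ a.e. The frequencies $\xi$ contributing to $F_\mu$ are such that $2^\mu\xi$ lies in the compact set
$$
\{\xi:\ |\xi_i^a|\le2\ \text{for all }i,a,\quad1/4\le|\zeta^a|\le4\ \text{for }a\in A\}.
$$
Fix $\Xi\in C_c^\infty(\R^{mn})$ equal to $1/\prod_{a\in A}\wh{\psi^a}(\zeta^a)$ on this set. Then $F_\mu=\Psi^A_\mu G_\mu$, where $G_\mu$ is obtained by applying the operator with symbol $h_k\Xi(2^\mu\xi)$ to the functions $L_{i,\mu}g_{i,\mu}$. The kernel of $\Xi$ is a Schwartz function, so on every rectangle $R$ with side lengths $2^{\mu_a}$,
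$$
\sup_R|G_\mu|\le C\prod_i\inf_RM(Mg_{i,\mu}).
$$
By Lemma \ref{sum} and (F1), the left hand side of \eqref{goal} is at most
$$
C\prod_i\Big\|\Big(\sum_{\mu_{D_i}}|g_{i,\mu}|^2\Big)^{1/2}\Big\|_{L^{p_i}}.
$$
The sums $\sum_\mu\pm\Delta_\mu$ and $\sum_{k\in Z_a}\pm\Gamma_k$ satisfy Mihlin's condition uniformly in $N$ and in the signs. Now (F2) and \eqref{ft} prove \eqref{goal}.
\end{proof}

\vspace{4pt}
\noindent{\em (iii) Conclusion of the proofs}

\vspace{4pt}
Let $\Pi$ be the operator that subtracts from a function on $\Sigma$ its mean in $\theta^a$, successively for $a=1,\dots,d$. It is a projection onto the functions satisfying \eqref{can}, of norm at most $2^d$ on every $L^q(\Sigma)$.

\begin{proof}[Proof of Theorem \ref{T1}]
By homogeneity we may assume that $\int|\Omega|\log^d(2+|\Omega|)\le1$. Put $\Omega_1=\Omega\one_{\{|\Omega|\le2\}}$ and $\Omega_s=\Omega\one_{\{2^{s-1}<|\Omega|\le2^s\}}$ for $s\ge2$. Then $\Omega=\sum_s\Pi\Omega_s$ in $L^1$. For the angular part $\Pi\Omega_s$ we write
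$$
T_V=S_V^N+\sum_{j\notin(-N,N]^d}T^j_V,\qquad N=C_1s.
$$
If the integer $C_1$ is large enough, Propositions \ref{PB} and \ref{PA} bound the norm of the corresponding maximal operator by
$$
Cs^d\|\Omega_s\|_{L^1}+C2^s\sum_{|j|\ge C_1s}2^{-\delta|j|}\le Cs^d\|\Omega_s\|_{L^1}+C2^{-s}.
$$
Since $p\ge1$, we may add these bounds, and their sum is at most $C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
For a small $\epsilon>0$ put
$$
\alpha_i=q\Big(\frac1{p_i}-\frac1{q'}\Big)_++\epsilon,\qquad\beta_i=\min\Big(\frac{q'}{p_i},1\Big)-\frac{q'}q\,\epsilon.
$$
Then $1/p_i=\alpha_i/q+\beta_i/q'$. By \eqref{range} we can arrange that $0<\alpha_i,\beta_i<1$ and $\sum_i\alpha_i<1$.

Let $V(x)$ be a measurable choice from a finite family of boxes. Consider the $(m+1)$-linear map that sends $(\Omega,\vf)$ to the function
$$
x\mapsto\big(S^N_{V(x)}-S^{N-1}_{V(x)}\big)(\vf)(x),
$$
formed with $\Pi\Omega$. The kernels involved are Schwartz functions, so our estimates for this map extend to all inputs in the relevant Lebesgue spaces. By Proposition \ref{PA}, its norm on $L^1(\Sigma)\times\prod_iL^{1/\alpha_i}$ is at most $CN^d$. By Proposition \ref{PB}, its norm on $L^\infty(\Sigma)\times\prod_iL^{1/\beta_i}$ is at most $C2^{-\delta N}$ for some $\delta>0$, because only indices with $|j|\ge N-1$ occur. In both cases the target is the space given by H\"older's relation.

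The bounds do not depend on $V(x)$, and interpolation gives
$$
\big\|\sup_V|(S^N_V-S_V^{N-1})(\vf)|\big\|_{L^p}\le CN^{d/q}2^{-\delta N/q'}\|\Omega\|_{L^q}\prod_i\|f_i\|_{L^{p_i}}.
$$
Summation over $N\ge1$ finishes the proof.
\end{proof}

It remains to pass to general $f_i\in L^{p_i}$. For fixed $\varepsilon$ and $L$, consider the truncated operator with $h=1$ and an arbitrary $\Omega$, without cancellation. It is bounded for $\Omega\in L^1$ and $p\ge1$ by Minkowski's inequality. For $\Omega\in L^\infty$ it is dominated by a multiple of $\prod_iMf_i$. The interpolation above then covers the indices of Theorem \ref{T2}. Applying this to $|\Omega|$ and $|f_i|$, we see that the integrals $T_{\varepsilon,L}(\vf)(x)$ converge absolutely for a.e.\ $x$, and that each $T_{\varepsilon,L}$ is a bounded operator. The supremum defining $T^*$ can be restricted to rational $\varepsilon,L$, so both theorems extend by density and monotone convergence.

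Finally, let $f_i\in C_c^\infty$ and fix $x$. The integral $\int_\Sigma\Omega(\theta)\prod_if_i(x-2^t\theta_i)\,d\theta$ vanishes when some $t_a$ is large. By \eqref{can} we may subtract from $\prod_if_i(x-y_i)$ its value at $y^a=0$, successively for each $a$, and so the integral is $O(2^{t_1+\cdots+t_d})$. It is therefore integrable in $t\in\R^d$, and $T(\vf)(x)$ exists for every bounded $h$. The maximal inequalities now give convergence a.e.\ and in $L^p$ for all $f_i\in L^{p_i}$.

\section{Necessary Conditions}

In this section $h=1$. If $\Omega$ and all $f_i$ are tensor products over $a=1,\dots,d$, then $T(\vf)$ is the tensor product of the corresponding one-parameter expressions. We obtain Theorem \ref{T3} from two one-parameter examples. The first concentrates $\Omega$ near a partial diagonal, as in \cite{DS}.

\begin{prop}\label{N1}
If \eqref{nec} holds with $X=L^q$, $1<q<\infty$, then \eqref{range} holds.
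\end{prop}

\begin{proof}
Suppose that \eqref{range} fails. Let $S=\{i:1/p_i>1/q'\}$ and $s=|S|$. Then
\begin{equation}\label{fail}
\sum_{i\in S}\frac1{p_i}\ge s-\frac{s-1}q.
\end{equation}
This forces $s\ge2$, and we may assume that $1\in S$.

Let first $d=1$, and fix a unit vector $\omega\in\R^n$. Put $\varrho(\theta)=\max_{i\in S}|\theta_i-\theta_1|$ and
$$
\Omega(\theta)=\operatorname{sgn}(\theta_1\cdot\omega)\sum_{k=1}^N2^{kn(s-1)/q}\one_{\{\varrho(\theta)\le2^{-k}\}}.
$$
This function is odd. The set $\{\varrho\le2^{-k}\}$ has measure at most $C2^{-kn(s-1)}$, and so $\|\Omega\|_{L^q}\le CN^{1/q}$. Take $f_i=\phi$ for $i\in S$. For $i\notin S$ take $f_i=\sum_{k=1}^N2^{-kn/p_i}\phi_k$, so that $\|f_i\|_{L^{p_i}}\le CN^{1/p_i}$.

The balls $B_k=B(2^{k+3}\omega,2^k)$, $1\le k\le N$, are disjoint. For $x\in B_k$ the integrand defining $T(\vf)(x)$ is nonnegative, since $y_1\cdot\omega>0$ on its support. We keep only the region where $|y_i-x|\le1$ for $i\in S$ and $|y_i-x|\le2^k$ for $i\notin S$. There $|y|\approx2^k$ and $\varrho(y/|y|)\le2^{-k}$. Hence
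$$
T(\vf)(x)\ge C^{-1}2^{-kmn}2^{kn(s-1)/q}\prod_{i\notin S}2^{kn(1-1/p_i)}\ge C^{-1}2^{-kn/p},
$$
by \eqref{fail}. It follows that $\|T(\vf)\|_{L^p}\ge C^{-1}N^{1/p}$. Letting $N\to\infty$ in \eqref{nec}, we get $\sum_{i\in S}1/p_i\le1/q$, which contradicts \eqref{fail}.

For $d\ge2$ we use this example in the first parameter, and the same example with $N=1$ in each of the others.
\end{proof}

\begin{prop}\label{N2}
If \eqref{nec} holds with $X=L(\log L)^\alpha$, then $p\ge1$ and $\alpha\ge d$.
\end{prop}

\begin{proof}
The hypothesis implies \eqref{nec} with $X=L^q$ for every $q>1$. Letting $q\to1$ in \eqref{range}, we get $p\ge1$.

Now let $d=1$, and fix a unit vector $\xi^0\in\R^{mn}$. Put
$$
E=\{\theta\in\Sp^{mn-1}:|\theta\cdot\xi^0|\le2^{-N}\},\qquad\Omega_N=\frac{\one_E}{|E|}-\frac1{|\Sp^{mn-1}|}.
$$
The function $\Omega_N$ is even and has mean zero, with $\|\Omega_N\|_{L^1}\le2$ and $\|\Omega_N\|_{L^\infty}\le C2^N$. By the classical formula \cite[Section 5.2]{G1}, the symbol of $T$ is
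$$
\mathfrak m(\xi)=\int_{\Sp^{mn-1}}\Omega_N(\theta)\log\frac1{|\theta\cdot\xi|}\,d\theta.
$$
It is bounded, continuous away from the origin, and satisfies $\mathfrak m(\xi^0)\ge N\log2-C$. For $f_i(x)=e^{2\pi\ii x\cdot\xi_i^0}\phi(\epsilon x)$, dominated convergence gives
$$
|T(\vf)(x/\epsilon)|\to|\mathfrak m(\xi^0)|\,\phi(x)^m\qquad\text{as }\epsilon\to0.
$$
By Fatou's lemma, the norm of $T$ is at least $N/C$ for large $N$.

For general $d$, let $\Omega$ be the tensor product of $d$ such functions. The norm of $T$ is then at least $N^d/C$. On the other hand $\|\Omega\|_{L^1}\le2^d$ and $\|\Omega\|_{L^\infty}\le C2^{dN}$, so $\|\Omega\|_{L(\log L)^\alpha}\le CN^\alpha$. Thus \eqref{nec} requires $\alpha\ge d$.
\end{proof}

Propositions \ref{N1} and \ref{N2} together prove Theorem \ref{T3}.

\end{document}
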